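# Holomorphic 1-minimal models: a sharp existence theorem and the optimal covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sibilia showed that a holomorphic logarithmic 1-minimal model for a properly discontinuous group action gives a holomorphic flat connection whose monodromy is the Malcev completion. His theorem assumes that such a model exists. We decide when it does, for the complement of a normal crossing divisor in any compact Kähler manifold $X$. A Galois covering $N\to X$ carries such a model if and only if $H^1(X,\mathcal O)\to H^1(N,\mathcal O)$ is zero. We classify the abelian coverings with this property by a numerical criterion. The least possible cohomological dimension of the covering group is the Albanese dimension $a$ of $X$, and $\mathbb Z^a$ attains it. We also remove proper discontinuity from Sibilia's theorem, give a formula for the factor of automorphy, and prove a converse.

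## 1. Introduction

### 1.1 Setting

Let a discrete group $G$ act on a connected manifold $M$. We use two algebras of forms $R$.

* **Smooth case:** $R=\mathcal A(M)$, the smooth complex-valued forms.
* **Logarithmic case:** $M=N\setminus E$, where $G$ acts holomorphically on a complex manifold $N$ and preserves a normal crossing divisor $E$, possibly empty. Then $R=\Omega(N,\log E)\subset\mathcal A(M)$ consists of the global holomorphic logarithmic forms.

Let $B(R)$ be the normalized total complex of the cosimplicial algebra $\operatorname{Map}(G^\bullet,R)$, with the unital $C_\infty$-structure of Cheng and Getzler [CG]. Following [S1], a **1-minimal model over $R$** is a $C_\infty$-morphism $\kappa_\bullet:W\to B(R)$ such that $W$ has zero differential and $W^i\to H^i(B(\mathcal A(M)))$ is bijective for $i\le1$ and injective for $i=2$.

Let $\Gamma=\pi_1(EG\times_GM)$. Its elements are pairs consisting of an element $g\in G$ and a lift of $g$ to the universal cover $\widetilde M$. For a free, properly discontinuous action, $\Gamma=\pi_1(M/G)$. We assume $\dim\operatorname{Hom}(\Gamma,\mathbb C)<\infty$, and write $\mu:\Gamma\to\exp\mathfrak m$ for the complex Malcev completion.

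A pronilpotent Lie algebra will mean $\mathfrak n=\varprojlim\mathfrak n/\mathfrak n_k$, where $\mathfrak n_k$ is the closed lower central series and the quotients are finite-dimensional. Tensor products with $\mathfrak n$ are completed.

A **flat pair over $R$** consists of $\alpha\in R^1\otimes\mathfrak n$ and elements $F_g\in\exp(R^0\otimes\mathfrak n)$, $g\in G$, satisfying
$$d\alpha+\tfrac12[\alpha,\alpha]=0,\qquad g^*\alpha=F_g\alpha F_g^{-1}-dF_g\,F_g^{-1},\qquad F_{gg'}(x)=F_g(g'x)F_{g'}(x).\tag{1}$$
Thus $d+\alpha$ is a flat connection, equivariant for the factor of automorphy $F$. Let $\Phi:\widetilde M\to\exp\mathfrak n$ solve $\Phi^{-1}d\Phi=\alpha$, with $\Phi=1$ at a base point. For $\gamma\in\Gamma$ over $g\in G$, equations (1) show that
$$\rho(\gamma)=\Phi(\gamma x)F_g(x)\Phi(x)^{-1}\tag{2}$$
is independent of $x$ and multiplicative in $\gamma$. This is the **monodromy**. The pair is a **Malcev pair** if $\rho$ induces an isomorphism $\mathfrak m\to\mathfrak n$.

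### 1.2 Previous results

Chen [Ch] constructed smooth Malcev pairs for $G=1$. Sibilia's main theorem [S1, Theorem 2] says that, for a properly discontinuous action with cohomology of finite type, a 1-minimal model gives an equivariant flat connection with Malcev monodromy. The connection is logarithmic *if the model is*. His factor of automorphy comes from a chosen gauge equivalence with Chen's connection on $M/G$. Non-proper actions are deferred there to later work.

The following is known about existence in the logarithmic case.

* For $G=1$, logarithmic forms suffice on a smooth variety whose compactification has irregularity $q=0$ (Hain [H]).
* For configuration spaces of curves there are the connections of Calaque–Enriquez–Etingof [CEE] and Enriquez [E]. Sibilia [S2] recovers the elliptic case by homotopy transfer.
* For punctured elliptic curves, Fonseca and Matthes [FM] use global logarithmic forms on the universal vector extension.
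* Unipotent bundles on curves and complex tori come from representations of Schottky groups of rank $q$ (Florentino–Ludsteck [FL]).

Cartan's Theorem B trivializes unipotent bundles on any Stein covering. Together with the work of Campana, Katzarkov and Leroy [Ca, K, Cl], it also does so on the universal free abelian covering of a compact Kähler manifold, which has rank $2q$. Holomorphic convexity of smaller coverings has been studied for surfaces and for $\mathbb Z$-coverings [Li, LC]. I know of no earlier criterion for general coverings, and no determination of the smallest group needed.

### 1.3 New results

**Theorem A.** *Let $G$ act arbitrarily, in either case of §1.1.*

1. *Let $\kappa_\bullet$ be a 1-minimal model over $R$. Write its Maurer–Cartan element as $C=\alpha+b\in B^1(R)\otimes\mathfrak u$, with $\alpha\in R^1\otimes\mathfrak u$ and $b:G\to R^0\otimes\mathfrak u$. Then $\alpha$ and*
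$$F_g=\exp(-b_g)$$
*form a Malcev pair.*
2. *Conversely, if a Malcev pair over $R$ exists, so does a 1-minimal model over $R$.*
3. *Any two Malcev pairs over $R$ are related by a Lie algebra isomorphism and a gauge transformation in $\exp(R^0\otimes\mathfrak m)$.*

Here $\mathfrak u$ and $C$ are those of [S1], up to sign conventions, and are recalled in §2. Sibilia's vector bundle is obtained through the adjoint action.

Now let $X$ be a connected compact Kähler manifold, $D\subset X$ a normal crossing divisor, and $U=X\setminus D$. A **presentation** of $(X,D)$ is a triple $(N,E,G)$ as in §1.1 with a $G$-invariant holomorphic map $f:N\to X$, such that $f^{-1}(D)=E$ and $\Gamma\to\pi_1(U)$ induces an isomorphism of Malcev completions.

Every connected Galois covering of $X$ is a presentation. So is every connected Galois covering of $U$, with $E=\emptyset$. These fall under parts (5) and (4) of Sibilia's theorem, respectively.

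**Theorem B.** *For a presentation of $(X,D)$, the following are equivalent.*

* *(a) The map $f^*:H^1(X,\mathcal O_X)\to H^1(N,\mathcal O_N)$ is zero.*
* *(b) Every holomorphic principal bundle on $X$ with prounipotent structure group becomes trivial on $N$.*
* *(c) There is a Malcev pair over $\Omega(N,\log E)$.*
* *(d) There is a 1-minimal model over $\Omega(N,\log E)$.*

Thus the first of the infinitely many obstructions to a holomorphic model is the only one. The manifold $N$ need not be Stein, and $H^1(N,\mathcal O_N)$ need not vanish.

Call a connected Galois covering of $X$ **admissible** if it satisfies these conditions. By (a), this does not depend on $D$. Let $\operatorname{alb}:X\to A=\mathbb C^q/\Lambda$ be the Albanese map, $Y$ its image, and $a=\dim Y$.

If $G$ is abelian of rank $r$, put $V=\operatorname{Hom}(G,\mathbb R)\subset H^1(X,\mathbb R)=H^1(A,\mathbb R)$. Choose a complex linear map $L=(\ell_1,\dots,\ell_r):\mathbb C^q\to\mathbb C^r$ such that the classes of the $\operatorname{Re}d\ell_j$ form a basis of $V$. Set
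$$\Theta_L=i\sum_j d\ell_j\wedge d\bar\ell_j .$$

**Theorem C.**

1. *An abelian covering of $X$ is admissible if and only if*
$$\int_Z\Theta_L^{\dim Z}>0\quad\text{for every irreducible analytic }Z\subset Y\text{ with }\dim Z>0.\tag{$*$}$$
*This holds if and only if the $\mathbb Z^r$-covering of $Y$ defined by $V$ is Stein.*
2. *There is a dense open subset of $H^1(X,\mathbb R)^a$ all of whose rational points define admissible $\mathbb Z^a$-coverings.*
3. *The group of any admissible covering, abelian or not, has cohomological dimension at least $a$ over $\mathbb C$.*

So every $(X,D)$ has a logarithmic 1-minimal model on a free abelian covering of rank $a\le\dim X$, and this rank is optimal. For example, rank two suffices for every surface, however large its irregularity.

In §5 we deduce an analytic version of the Fonseca–Matthes construction in every genus and dimension. We also determine when the factor of automorphy on an abelian covering can be constant, and show that Theorem B fails for non-Kähler $X$.

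## 2. Proof of Theorem A

### 2.1 Maurer–Cartan elements are flat pairs

Let $T=T(R)$ be the Thom–Whitney algebra of compatible families in $\Omega_{\rm poly}(\Delta^k)\otimes\operatorname{Map}(G^k,R)$. Dupont's contraction [CG, G] consists of cochain maps $\iota:B\to T$ (Whitney forms) and $\pi:T\to B$ (integration), and an operator $h$, such that
$$\pi\iota=1,\qquad dh+hd=1-\iota\pi,\qquad \pi h=0.$$
The operator $h$ lowers the form degree along the simplex by one. The operations $m_k$ on $B$ are transferred from $T$ by the usual sum over trees.

For $C\in B^1\otimes\mathfrak n$, let $\operatorname{curv}C=\sum_{k\ge1}\pm m_k(C,\dots,C)$ be its Maurer–Cartan expression. The tree formula says that
$$\operatorname{curv}C=\pi K,\qquad K=d\widehat C+\tfrac12[\widehat C,\widehat C],$$
where $\widehat C\in T^1\otimes\mathfrak n$ is the unique solution of $\widehat C=\iota C-\frac12h[\widehat C,\widehat C]$.

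Put $Q=\frac12[\widehat C,\widehat C]$. Then $d\widehat C=\iota\,dC-Q+\iota\pi Q+h\,dQ$, and $dQ=[K,\widehat C]$ by the Jacobi identity. Hence
$$K=\iota(\operatorname{curv}C)+h[K,\widehat C].\tag{3}$$
By induction along the lower central series, $\operatorname{curv}C=0$ if and only if $K=0$.

The next lemma is a form of descent for Deligne groupoids [Hi, G, FMM, B]. We include a direct proof.

**Lemma 1.**

1. *A flat element of $T^1\otimes\mathfrak n$ determines a flat pair over $R$, naturally in $\mathfrak n$.*
2. *An element $C=\alpha+b\in B^1\otimes\mathfrak n$ has $\operatorname{curv}C=0$ if and only if $(\alpha,e^{-b})$ is a flat pair.*

*Proof.* (1) Let $\alpha$ be the vertex component, and let $F_g(x)$ be parallel transport along the edge from $x$ to $gx$. Modulo $\mathfrak n_k$, this transport is a finite sum of iterated integrals of polynomials with coefficients in $R^0$. So $F_g\in\exp(R^0\otimes\mathfrak n)$. Flatness over $\Delta^0$, $\Delta^1$ and $\Delta^2$ gives the three equations in (1).

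(2) On an edge with coordinate $t$, the image of $h$ has no $dt$-component. The $dt$-component of $\widehat C$ is therefore $dt\,b_g$, and its parallel transport is $e^{-b_g}$. If $\operatorname{curv}C=0$, then $\widehat C$ is flat and part (1) applies.

For the converse we may assume that $\mathfrak n$ is nilpotent, and induct on its length. Let $\mathfrak z$ be the last nonzero term of the lower central series. By induction, $K$ has values in the central ideal $\mathfrak z$. Hence $dK=0$, and (3) gives $K=\iota c$ with $c=\operatorname{curv}C$. We check that the three components of $c$ vanish.

The vertex component is $d\alpha+\frac12[\alpha,\alpha]=0$.

On the edge labelled $g$ we then have $K=dt\wedge c_g$, with $dc_g=0$. The form $\widehat C-tc_g$ is flat, has transport $e^{-b_g}$, and has end values $\alpha$ and $g^*\alpha-c_g$. The second equation of (1) forces $c_g=0$.

On a triangle over a point of $M$, the curvature is central. The boundary holonomy is therefore $\exp(\pm\int_{\Delta^2}K)$. It is trivial by the third equation of (1), so the last component vanishes too. ∎

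**Lemma 2.** *Let $\tilde{\mathfrak n}\to\mathfrak n$ be a central extension by $\mathbb C$. If the monodromy of a smooth $\mathfrak n$-valued flat pair lifts to a homomorphism $\tilde\rho:\Gamma\to\exp\tilde{\mathfrak n}$, then the pair lifts to a smooth flat pair with monodromy $\tilde\rho$.*

*Proof.* The local $\tilde\rho|_{\pi_1M}$-equivariant lifts of $\Phi$ form a torsor under the fine sheaf $\mathcal C^\infty_M$. So there is a global lift $\tilde\Phi$, which we normalize at the base point. Put
$$\tilde\alpha=\tilde\Phi^{-1}d\tilde\Phi,\qquad \tilde F_g(x)=\tilde\Phi(\gamma x)^{-1}\tilde\rho(\gamma)\tilde\Phi(x).\tag{4}$$
By equivariance these descend to $M$ and do not depend on the choice of $\gamma$ over $g$. They satisfy (1) and (2). ∎

The 1-cocycles of $B(\mathcal A(M))$ are the $\mathbb C$-valued flat pairs. Monodromy gives an isomorphism
$$H^1(B(\mathcal A(M)))\cong\operatorname{Hom}(\Gamma,\mathbb C).\tag{5}$$
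Indeed, it is onto by Lemma 2 with $\mathfrak n=0$. If the monodromy is trivial, then $\log\Phi$ descends to $M$ and is a primitive of the cocycle.

### 2.2 Proof of A(1)

Let $\mathbb L$ be the completed free Lie algebra on $(W^1)^*$, and let $\tau\in W^1\otimes\mathbb L$ be the tautological element. The operations of $W$ and the maps $\kappa_k$ vanish on shuffles. We therefore have Lie series
$$\mathbf r=\operatorname{curv}\tau\in W^2\otimes\mathbb L_2,\qquad C=\sum_k\pm\kappa_k(\tau,\dots,\tau)\in B^1\otimes\mathbb L .$$
Let $I$ be the closed ideal generated by the coefficients of $\mathbf r$, and put $\mathfrak u=\mathbb L/I$.

The morphism identities on $(W^1)^{\otimes k}$ say that $\operatorname{curv}C=\sum\pm\kappa_k(\tau,\dots,\mathbf r,\dots,\tau)$. For each $k$, the sum over the position of $\mathbf r$ is again a Lie expression. Hence
$$\operatorname{curv}C\equiv(\kappa_1\otimes1)\mathbf r\pmod{B^2\otimes\overline{[\mathbb L,I]}}.\tag{6}$$
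In particular, $C$ is Maurer–Cartan over $\mathfrak u$. By Lemma 1, $(\alpha,e^{-b})$ is a flat pair.

Its monodromy induces a map $\varphi:\mathfrak m\to\mathfrak u$. By (5), $\varphi$ is bijective on abelianizations, hence onto. Lift $\mathbb L\to\mathfrak u$ to a map $\mathbb L\to\mathfrak m$. This lift is also bijective on abelianizations, so $\mathfrak m=\mathbb L/I'$ for a closed ideal $I'\subset I$.

Suppose $I'\ne I$. Then $I'+[\mathbb L,I]$ is not dense in $I$, since otherwise $I\subset I'+\mathbb L_k$ for all $k$. Choose a nonzero continuous functional $\lambda$ on $I$ that vanishes on $I'+[\mathbb L,I]$. Then $\tilde{\mathfrak u}=\mathbb L/\ker\lambda$ is a central extension of $\mathfrak u$ by $\mathbb C$, and $\varphi$ lifts to it.

By Lemmas 1 and 2, the Maurer–Cartan element over $\mathfrak u$ has a smooth Maurer–Cartan lift to $\tilde{\mathfrak u}$. This lift differs from the image of $C$ by a central element $e\in B^1(\mathcal A(M))$. Now (6) gives
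$$\kappa_1\big((1\otimes\lambda)\mathbf r\big)+de=0.$$
Injectivity on $H^2$ gives $(1\otimes\lambda)\mathbf r=0$. So $\lambda$ kills both the generators of $I$ and $[\mathbb L,I]$, which contradicts $\lambda\neq0$. Thus $\varphi$ is an isomorphism. ∎

This argument uses only the identities on $(W^1)^{\otimes k}$ and the conditions on $H^1$ and $H^2$. It therefore also applies to truncated models as in [S1]. The model constructed next is untruncated.

### 2.3 Proof of A(2)

By Lemma 1, a Malcev pair gives a flat element $\widehat C\in T^1(R)\otimes\mathfrak m$. Equivalently, it gives a morphism of commutative dg algebras $\operatorname{CE}(\mathfrak m)\to T(R)$, where $\operatorname{CE}$ denotes continuous Chevalley–Eilenberg cochains. The composite to $T(\mathcal A(M))$ is bijective on $H^0$, and on $H^1$ by (5).

It is also injective on $H^2$. Let a 2-cocycle define a central extension $\tilde{\mathfrak m}$, and suppose its image is exact. A primitive gives a flat lift of $\widehat C$ to $T^1(\mathcal A(M))\otimes\tilde{\mathfrak m}$. By Lemma 1(1), $\mu$ lifts to $\exp\tilde{\mathfrak m}$. The universal property of $\mu$ splits the extension, so the cocycle is a coboundary.

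We use two standard facts in characteristic zero [LV, §§10.3–10.4]. Every commutative dg algebra receives a $C_\infty$-quasi-isomorphism from a minimal structure on its cohomology. Every $C_\infty$-quasi-isomorphism admits a $C_\infty$-morphism in the opposite direction that induces the inverse on cohomology.

Applying the second fact to the transfer morphism $B(R)\to T(R)$, we obtain $C_\infty$-morphisms
$$H^{>0}(\operatorname{CE}(\mathfrak m))\to\operatorname{CE}^{>0}(\mathfrak m)\to T(R)\to B(R).$$
Adjoining the unit to the source gives a 1-minimal model over $R$. ∎

### 2.4 Proof of A(3)

Identify both Lie algebras with $\mathfrak m$ so that both monodromies equal $\mu$. Then $k=\Phi'^{-1}\Phi$ descends to $M$, and
$$dk=k\alpha-\alpha'k,\qquad F'_g(x)=k(gx)F_g(x)k(x)^{-1}.$$
This settles the smooth case.

In the logarithmic case, $k$ is holomorphic on $M$ and must be extended across $E$. Let $J$ be the augmentation ideal of the completed enveloping algebra. If $k$ extends modulo $J^j$, the first equation shows that $dk$ is logarithmic modulo $J^{j+1}$.

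A holomorphic function on $M$ with logarithmic differential has no negative Laurent terms at the smooth points of $E$. It therefore extends to $N$, by Hartogs' theorem. Induction on $j$ finishes the proof. ∎

## 3. Proof of Theorem B

Let $\eta_j=\operatorname{alb}^*dz_j$, $1\le j\le q$, be the standard basis of $H^0(X,\Omega^1)$. Let $\overline{\mathcal H}$ be the span of the $\bar\eta_j$. By Hodge theory, holomorphic forms on $X$ are closed, and each class in $H^p(X,\mathcal O)$ has a unique antiholomorphic representative.

Let $X\xrightarrow{s}S\to A$ be the Stein factorization of the Albanese map. Thus $s$ is proper with connected fibres, $s_*\mathcal O_X=\mathcal O_S$, and $S\to A$ is finite.

A principal $\exp\mathfrak n$-bundle $P$ means a compatible tower of principal $\exp(\mathfrak n/\mathfrak n_k)$-bundles $P_k$. A trivialization is a compatible family of sections.

The next two lemmas are essentially known; compare [GM, Si] for the first and [Ca, K, Cl] for the second. We prove them in the form needed.

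**Lemma 3.** *Every holomorphic principal $\exp\mathfrak n$-bundle on $X$ has a smooth trivialization in which its holomorphic structure is $\bar\partial+\beta$, with $\beta\in\overline{\mathcal H}\otimes\mathfrak n$ and $[\beta,\beta]=0$.*

*Proof.* Partitions of unity give a smooth trivialization, one central extension at a time. The holomorphic structure is then $\bar\partial+\beta$, with $\bar\partial\beta+\frac12[\beta,\beta]=0$.

Suppose $\beta=\beta'+\xi$, where $\beta'\in\overline{\mathcal H}\otimes\mathfrak n$ and $\xi$ has values in $\mathfrak n_k$. This holds for $k=1$ with $\beta'=0$. Then
$$\bar\partial\xi+\tfrac12[\beta',\beta']\equiv0\pmod{\mathfrak n_{k+1}}.$$
An antiholomorphic 2-form that is $\bar\partial$-exact is zero. So $\bar\partial\xi\equiv0$, and $\xi\equiv\xi'+\bar\partial v$ with $\xi'\in\overline{\mathcal H}\otimes\mathfrak n_k$ and $v$ a smooth $\mathfrak n_k$-valued function.

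The gauge transformation $e^v$ changes $\beta$ to $\beta'+\xi'$ modulo $\mathfrak n_{k+1}$. These transformations converge as $k\to\infty$. In the limit $\beta\in\overline{\mathcal H}\otimes\mathfrak n$, and integrability becomes $[\beta,\beta]=0$. ∎

**Lemma 4.** *Every holomorphic principal $\exp\mathfrak n$-bundle $P$ on $X$ is the pullback of one on $S$.*

*Proof.* With $\beta$ as in Lemma 3, the connection $d+\beta$ is flat, and its horizontal sections are holomorphic sections of $P$. Fix $k$ and a fibre $Z$ of $s$.

The form $\beta$ is pulled back from $A$, so it restricts to zero on the regular part of $Z$. Hence every local horizontal section of $P_k$, viewed as a function in the smooth trivialization, is locally constant on $Z$.

The horizontal germs with value $1$ at the points of $Z$ therefore form a section over $Z$ of the sheaf of horizontal sections. A section of a sheaf over a compact subset of a manifold extends to a neighbourhood. Since $s$ is proper, $P_k$ is trivial over the preimage of a neighbourhood of $s(Z)$.

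The group $\exp(\mathfrak n/\mathfrak n_k)$ is biholomorphic to a vector space, and $s_*\mathcal O_X=\mathcal O_S$. So the direct image of the sheaf of sections of $P_k$ is a principal bundle $P'_k$ on $S$, and $s^*P'_k=P_k$. This construction is functorial, so the $P'_k$ form a tower. ∎

The space $S$ is compact, so Lemma 4 alone trivializes nothing. The main point is that condition (a) forces $N\to S$ to factor through a Stein space. The device of lifting a map to an affine bundle whose class it kills is also used by Bogomolov and de Oliveira [BO].

**(a) ⇒ (b).** Consider the universal vector extension
$$A^\natural=(\mathbb C^q\times\mathbb C^q)/\{(\lambda,\bar\lambda):\lambda\in\Lambda\}\longrightarrow A.$$
For a basis $(\lambda_i)$ of $\Lambda$, the $2q$ vectors $(\lambda_i,\bar\lambda_i)$ form a complex basis of $\mathbb C^{2q}$. Hence $A^\natural\cong(\mathbb C^*)^{2q}$ is Stein. The space $S^\natural=S\times_AA^\natural$ is finite over $A^\natural$, so it is Stein too.

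By (a), there are smooth functions $h=(h_1,\dots,h_q)$ on $N$ with $\bar\partial h_j=f^*\bar\eta_j$. Let $z$ be a local lift of $\operatorname{alb}\circ f$ to $\mathbb C^q$. Then
$$(z,\ \bar z-h)$$
is holomorphic, and it changes by $(\lambda,\bar\lambda)$ when the lift changes by $\lambda$. It therefore defines a holomorphic map $N\to A^\natural$ over $A$. So $s\circ f$ factors through $S^\natural$.

By Lemma 4, it remains to trivialize a principal $\exp\mathfrak n$-bundle on $S^\natural$. The lifts of a section from level $k$ to level $k+1$ form a torsor under $\mathcal O\otimes\mathfrak n_k/\mathfrak n_{k+1}$. This torsor has a section by Cartan's Theorem B. Induction gives a compatible family of sections.

**(b) ⇒ (c).** Identify the Malcev completions of $\Gamma$ and $\pi_1(U)$. Let $P$ be the principal bundle on $U$ whose local sections are the $\mu$-equivariant holomorphic maps to $\exp\mathfrak m$, defined on preimages of open sets in $\widetilde U$.

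We use Deligne's canonical extension $\overline P$ of $P$ to $X$ [D, II.5], which is functorial in the structure group. Where $D=\{z_1\cdots z_l=0\}$, write the commuting local monodromies as $\exp(2\pi i\nu_j)$. Then $\overline P$ is defined by declaring
$$\Phi_0=\exp\Big(\sum_j\nu_j\log z_j\Big)$$
to be a section across $D$.

By (b), $f^*\overline P$ has a section. This is a $\pi_1(M)$-equivariant holomorphic map $\Phi:\widetilde M\to\exp\mathfrak m$. Near each point of $E$ it has the form $(f^*\Phi_0)k$, with $k$ holomorphic across $E$. Define $(\alpha,F)$ from $\Phi$ and $\mu$ by formula (4).

Locally, each $z_j\circ f$ is a unit times a monomial in the equations of $E$. So $\alpha=\Phi^{-1}d\Phi$ is logarithmic. Since $f\circ g=f$, the function $F_g$ is the ratio of two sections of $f^*\overline P$, and is holomorphic on $N$. The monodromy is conjugate to $\mu$, so $(\alpha,F)$ is a Malcev pair.

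**(c) ⇒ (d).** This is Theorem A(2).

**(d) ⇒ (a).** Let $\bar\eta\in\overline{\mathcal H}$. By (5), its periods on $\Gamma$ are represented by a cocycle $\kappa_1(w)$ with $w\in W^1$. The 1-form component $\alpha$ of this cocycle is closed and logarithmic, and $f^*\bar\eta-\alpha$ is exact on $M$.

The periods of $\alpha$ around $E$ vanish. So its residues vanish, and $\alpha$ is holomorphic on $N$. Since $\pi_1(M)\to\pi_1(N)$ is onto, $f^*\bar\eta-\alpha=dh$ for a smooth function $h$ on $N$. Taking $(0,1)$-parts gives $f^*\bar\eta=\bar\partial h$. ∎

## 4. Proof of Theorem C

For any linear map $L:\mathbb C^q\to\mathbb C^r$, the form $\Theta_L$ is semipositive with kernel $\ker L$. The integral in $(*)$ is therefore positive exactly when $L$ is injective on the tangent space of $Z$ at some regular point.

**Lemma 5.** *If a linear map $L$ satisfies $(*)$, there is a smooth real function $\psi$ on $A$ such that*
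$$\Theta_L+i\partial\bar\partial\psi\ \text{ is positive definite on }T_yA\text{ for every }y\in Y.\tag{7}$$

*Proof.* We first show that no nonconstant holomorphic disc in $Y$ is tangent to $\ker L$. Suppose there is one, and let $Z$ be the smallest analytic subset containing its image. Then $Z$ is irreducible and has positive dimension.

The set of $z\in Z$ whose Zariski tangent space meets $\ker L$ nontrivially is analytic, being defined by minors of a Jacobian matrix. It contains the disc, so it equals $Z$. This contradicts $(*)$.

Now fix $y\in Y$. Choose affine coordinates $(z,w)$ centred at $y$, with $\ker L=\{z=0\}$. By the above, $y$ is isolated in $Y\cap\{z=0\}$. So there are small $\varepsilon,\delta>0$ such that $Y$ misses
$$\{|z|\le\delta,\ \varepsilon\le|w|\le2\varepsilon\}.$$
Choose a cutoff $\chi(z)\ge0$ supported in $|z|<\delta$, with $\chi(0)=1$. Choose a cutoff $\chi'(w)$ supported in $|w|<2\varepsilon$ and equal to $1$ for $|w|\le\varepsilon$. Put
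$$\psi_y=\chi(z)\chi'(w)|w|^2,$$
extended by zero to $A$.

At each point of $Y$, the restriction to $\ker L$ of the Levi form of $\psi_y$ is either zero or $\chi(z)|dw|^2$. It is thus semipositive along $Y$ and positive definite near $y$.

By compactness, a finite sum $\psi_0$ of such functions has Levi form positive definite on $\ker L$ all along $Y$. Again by compactness, $\psi=c\psi_0$ satisfies (7) for small $c>0$. ∎

### 4.1 Proof of C(1)

Let $p:N\to X$ be the abelian covering. Put
$$A_V=\mathbb C^q/(\Lambda\cap\ker\operatorname{Re}L).$$
Since $V$ is a rational subspace, $A_V\to A$ is a $\mathbb Z^r$-covering and $u=\operatorname{Re}L:A_V\to\mathbb R^r$ is proper. Let $Y_V\subset A_V$ be the preimage of $Y$.

**Condition (7), and hence $(*)$, implies that $Y_V$ is Stein.** We have $i\partial\bar\partial(2|u|^2)=\Theta_L$. So $2|u|^2+\psi$ is a strictly plurisubharmonic exhaustion of $Y_V$. A complex space with such an exhaustion is Stein, by Narasimhan's theorem [N].

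**If $Y_V$ is Stein, then $N$ is admissible.** The map $\operatorname{alb}\circ p$ factors through $Y_V$. Every class in $H^1(X,\mathcal O)$ comes from $A$, and $H^1(Y_V,\mathcal O)=0$. This gives condition (a) of Theorem B.

**If $N$ is admissible, then $(*)$ holds.** Choose functions $h_j$ with $\bar\partial h_j=p^*\bar\eta_j$. Averaging over the finite torsion subgroup of $G$, we may assume that $G=\mathbb Z^r$ and $N=X\times_AA_V$. Put $S_V=S\times_AA_V$. The map $s_V:N\to S_V$ is proper and surjective, with connected fibres.

The $h_j$ are pluriharmonic, because $\partial\bar\eta_j=0$. By the maximum principle, they are constant on the fibres of $s_V$. Hence
$$\phi=\sum_j|h_j|^2$$
descends to a continuous function on $S_V$.

Suppose $(*)$ fails for $Z$. Choose an irreducible component of the preimage of $Z$ in $S$ that maps onto $Z$, and let $Z_V$ be its preimage in $S_V$. Then $Z_V$ has pure dimension $\dim Z$.

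On $Z_V$, the map $L$ is defined locally up to a constant, and its generic rank is less than $\dim Z$. By upper semicontinuity of fibre dimension, its local fibre through *every* point of $Z_V$ has positive dimension.

Take a nonempty level set of $u$ in $Z_V$. It is compact, so $\phi$ attains its maximum on it at some point $x$. There is a nonconstant holomorphic disc $\gamma:(\Delta,0)\to(Z_V,x)$ in the local fibre of $L$. This disc lies in the same level set.

The map $N\times_{S_V}\Delta\to\Delta$ is proper and surjective. So some point over $0$ is a limit of points not over $0$. Curve selection gives a holomorphic disc $\gamma'$ in $N$ with $s_V\gamma'=\gamma\circ k$, where $k$ is nonconstant and $k(0)=0$.

The function $\phi\circ\gamma'$ has a maximum at $0$. Since each $h_j\circ\gamma'$ is harmonic,
$$\partial_t\partial_{\bar t}(\phi\circ\gamma')=\sum_j\Big(|\partial_t(h_j\circ\gamma')|^2+|\partial_{\bar t}(h_j\circ\gamma')|^2\Big)\ge0.$$
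By the maximum principle, the right side vanishes. So $(p\gamma')^*\bar\eta_j=0$ for all $j$, and $\operatorname{alb}\circ p\circ\gamma'$ is constant. But $\gamma\circ k$ is nonconstant and $S_V\to A$ has discrete fibres. This is a contradiction. ∎

### 4.2 Proof of C(2)

The map $L\mapsto\operatorname{Re}L$ identifies $\operatorname{Hom}_{\mathbb C}(\mathbb C^q,\mathbb C^a)$ with $H^1(X,\mathbb R)^a$.

For an irreducible $Z\subset Y$ of positive dimension, the function
$$L\longmapsto\int_Z\Theta_L^{\dim Z}$$
is a real polynomial. It is not identically zero: since $\dim Z\le a$, some $L$ is injective on a tangent space of $Z$. It depends only on the class of $Z$ in the countable group $H_*(A,\mathbb Z)$.

So $(*)$ holds outside a countable union of proper real algebraic subsets, and therefore on a dense set. The set of $L$ for which some $\psi$ satisfies (7) is open, because $Y$ is compact. It is dense by Lemma 5.

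Intersect it with the dense open set of linearly independent tuples. A rational point of the intersection defines a $\mathbb Z^a$-covering, which is admissible by §4.1. ∎

### 4.3 Proof of C(3)

Let $p:N\to X$ be admissible, with group $G$. Consider the inclusions of dg algebras
$$\mathcal A^{0,\bullet}(X)\longrightarrow\operatorname{Tot}C^\bullet\big(G,\mathcal A^{0,\bullet}(N)\big)\longleftarrow C^\bullet(G,\mathcal O(N)),$$
where group cochains carry the cup product. The left arrow is a quasi-isomorphism, by a partition of unity on $X$. We obtain a ring homomorphism
$$H^\bullet(G,\mathcal O(N))\longrightarrow H^\bullet(X,\mathcal O_X).$$

If $p^*\bar\eta=\bar\partial h$, then $\bar\eta$ is cohomologous in the middle complex, up to sign, to the cocycle $g\mapsto g^*h-h$. This cocycle has values in $\mathcal O(N)$. So the image of the ring homomorphism contains $H^1(X,\mathcal O_X)$.

The Albanese map has generic rank $a$, so some product $\eta_{j_1}\wedge\dots\wedge\eta_{j_a}$ is nonzero. Its conjugate is a nonzero class in $H^a(X,\mathcal O_X)$ and lies in the image. Hence $H^a(G,\mathcal O(N))\ne0$. ∎

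## 5. Consequences and sharpness

### 5.1 A single-valued holomorphic Chen connection

Let $X^\natural=X\times_AA^\natural$, an affine $\mathbb C^q$-bundle over $X$. Let $D^\natural$ be the preimage of $D$.

**Corollary 6.** *There is a global holomorphic logarithmic flat form $\alpha\in\Omega^1(X^\natural,\log D^\natural)\otimes\mathfrak m$ whose monodromy is the Malcev completion of $\pi_1(X^\natural\setminus D^\natural)=\pi_1(U)$.*

*Proof.* The fibres of $X^\natural\to X$ are contractible, so $(X^\natural,D^\natural,\{1\})$ is a presentation. In the coordinates $(z,w)$ of $A^\natural$, the functions $\bar z_j-w_j$ are single-valued, and $\bar\partial(\bar z_j-w_j)=d\bar z_j$. So condition (a) of Theorem B holds. ∎

For elliptic curves, [FM] works with algebraic forms. Corollary 6 is an analytic statement only.

### 5.2 Constant factors of automorphy

The connections of [CEE, E] have factors of automorphy that do not depend on the point. On abelian coverings this is rarely possible.

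**Proposition 7.** *An abelian covering $N\to X$ carries a logarithmic Malcev pair with all $F_g$ constant if and only if*

* *(i) the forms $\omega_j=\operatorname{alb}^*d\ell_j$ span $H^0(X,\Omega^1)$, and*
* *(ii) $\bigwedge^2H^0(X,\Omega^1)\to H^0(X,\Omega^2)$ is injective.*

*Proof.* Assume (i) and (ii). By Lemma 3, the bundle $\overline P$ is given by $\bar\partial+\sum\bar\eta_jy_j$ with $y_j\in\mathfrak m$. By (ii), the $y_j$ commute.

By (i), each $\bar\eta_j$ is the $(0,1)$-part of a closed form $\xi_j$ with class in $V\otimes\mathbb C$. On $N$ write $\xi_j=dh_j$. Then $\exp(-\sum h_jy_j)$ is a holomorphic section of $p^*\overline P$, and its $G$-translates differ from it by constants. The associated Malcev pair has constant $F$.

Conversely, suppose $F$ is constant. By Theorems B and A(3), the pair comes from a trivialization of $p^*\overline P$. So $\overline P$ is the bundle associated with the homomorphism $F:G\to\exp\mathfrak m$.

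Let $\mathfrak n$ be nilpotent, and let $\beta\in\overline{\mathcal H}\otimes\mathfrak n$ satisfy $[\beta,\beta]=0$. The connection $d+\beta$ is flat. By the universal property of $\mu$, the holomorphic bundle $\bar\partial+\beta$ is obtained from $\overline P$ by extension of the structure group. It is therefore associated with a homomorphism $G\to\exp\mathfrak a$, for an abelian subalgebra $\mathfrak a\subset\mathfrak n$.

Such a bundle has the form $\bar\partial+\sum\bar\omega_jy'_j$ with $y'_j\in\mathfrak a$. Comparing classes in $H^1(X,\mathcal O)\otimes\mathfrak n/\mathfrak n_2$ gives
$$\beta\equiv\sum_j\bar\omega_jy'_j\pmod{\mathfrak n_2}.$$
Taking $\mathfrak n=\mathbb C$ proves (i).

Suppose there is a nontrivial relation $\sum_{i<j}c_{ij}\bar\eta_i\wedge\bar\eta_j=0$. Let $\mathfrak n$ have basis $y_1,\dots,y_q,z$, with $z$ central and $[y_i,y_j]=c_{ij}z$ for $i<j$. Take $\beta=\sum\bar\eta_jy_j$, so that $[\beta,\beta]=0$. The congruence shows that $\mathfrak a$ maps onto $\mathfrak n/\mathfrak n_2$. Then $\mathfrak a=\mathfrak n$, which is not abelian. This contradiction proves (ii). ∎

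For a curve of genus at least two, every infinite abelian covering is admissible by Theorem C. By Proposition 7, none of them admits a constant factor of automorphy.

### 5.3 Theorem B fails for non-Kähler manifolds

Let $\mathbf H$ be the complex Heisenberg group of unipotent upper triangular $3\times3$ matrices, with superdiagonal entries $x,y$ and corner entry $z$. Let $\Gamma=\mathbf H(\mathbb Z[i])$, let $X=\Gamma\backslash\mathbf H$ be the Iwasawa manifold, and take $D=\emptyset$.

The commutator subgroup of $\Gamma$ is its centre $\mathbb Z[i]$. Let $N=\mathbb Z[i]\backslash\mathbf H$ be the universal abelian covering. The space $H^1(X,\mathcal O)$ is spanned by $d\bar x$ and $d\bar y$ [Na]. Both are $\bar\partial$-exact on $N$, so condition (a) holds.

Suppose there were a holomorphic Malcev pair. Push it forward along the representation $\Gamma\to\mathbf H$, $\gamma\mapsto\bar\gamma$. This gives a holomorphic map $\Phi:\mathbf H\to\mathbf H$ with $\Phi(\gamma v)=\bar\gamma\Phi(v)$ for all central $\gamma\in\Gamma$.

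The corner entry of $\Phi$, restricted to the centre of $\mathbf H$, is an entire function $w$ with
$$w(z+1)=w(z)+1,\qquad w(z+i)=w(z)-i.$$
Its derivative is entire and doubly periodic, hence a constant $c$. The two equations give $c=1$ and $c=-1$. So condition (c) fails, and by Theorem A so does (d).
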